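\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\subjclass[2020]{Primary 11N05, 11R44; Secondary 11N36, 52C10}
\keywords{Gaussian primes, sieve methods, unit-distance graphs}

\begin{document}
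\title{Prescribed Distances between Gaussian Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erd\H{o}s conjectured that every non-negative real number is a limit point of the normalized gaps between primes. The prime pair conjecture for number fields makes the same prediction for distances between Gaussian primes. In that setting the known theorems on bounded gaps give the limit point $0$, but no specified positive one.

We prove the prediction for the primes of every imaginary quadratic field. For any $0\le\alpha<\beta$, a positive proportion of the primes $\pi$ with $X<|\pi|<2X$ have another prime $\pi'$ with
\[
\alpha\sqrt{\log X}<|\pi-\pi'|<\beta\sqrt{\log X}.
\]
We also prove that, for all large $X$, every $r\in[0,\sqrt X]$ is within a bounded amount of the distance between two primes of modulus between $X$ and $2X$. The proof uses a Maynard--Tao sieve which puts primes in almost a quarter of any given collection of blocks, together with the fact that planar sets avoiding a distance have density bounded strictly below a quarter.
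\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
On the scale of their mean spacing, the primes are expected to resemble a Poisson process. One of the weakest forms of this expectation is that no spacing is missing. Let $p_n$ be the $n$-th prime, and let $\mathcal L$ be the set of limit points of $(p_{n+1}-p_n)/\log p_n$. Erd\H{o}s \cite{erdos} conjectured that $\mathcal L=[0,\infty]$.

Westzynthius \cite{west} proved that $\infty\in\mathcal L$, and Goldston, Pintz and Y{\i}ld{\i}r{\i}m \cite{gpy1} proved that $0\in\mathcal L$. Pintz \cite{pintz16} showed that $\mathcal L$ contains $[0,c]$ for some ineffective $c>0$. Banks, Freiberg and Maynard \cite{bfm} showed that among any nine real numbers, some two differ by an element of $\mathcal L$. Nine was reduced to five by Pintz \cite{pintz18} and to four by Merikoski \cite{meri}. None of these results identifies a positive real number in $\mathcal L$. To our knowledge, no such number is known even if the two primes are not required to be consecutive.

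We study the question for pairs of primes in the plane. Fix an imaginary quadratic field $K\subset\mathbb C$ with ring of integers $\OO$, and let $\PP$ be the set of elements of $\OO$ that generate a non-zero prime ideal. For $K=\mathbb Q(i)$ these are the Gaussian primes. Write
\[
\PP(X)=\{\pi\in\PP: X<|\pi|<2X\}.
\]
We have $|\PP(X)|\asymp X^2/\log X$, so the mean spacing has order $\sqrt{\log X}$. Gross and Smith \cite{gs} extended the Hardy--Littlewood conjecture to number fields; see also Kuperberg, Rodgers and Roditty-Gershon \cite{krr}. Taken uniformly in the shift, their conjecture predicts the following planar form of the problem of Erd\H{o}s.

\begin{conj}\label{conj}
For every real $\beta\ge0$ there is a sequence of pairs of distinct $\pi,\pi'\in\PP$ with
\[
|\pi|\to\infty,\qquad \frac{|\pi-\pi'|}{\sqrt{\log|\pi|}}\to\beta .
\]
\end{conj}

The case $\beta=0$ is known in a strong form. Castillo, Hall, Lemke Oliver, Pollack and Thompson \cite{chlpt} extended the Maynard--Tao theorem to number fields, so that $|\pi-\pi'|$ is bounded for infinitely many pairs. The Gaussian case was studied further by Vatwani \cite{vat}. These theorems do not prescribe a distance that grows with $|\pi|$. A planar version of Merikoski's theorem would say that, for any four points, one of the six distances between them is a limit point. This would not prescribe a distance either, since the plane does not contain four equidistant points.

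Our first result gives every interval of normalized distances, with a frequency of the expected order. It is proven in Section \ref{sec:main}.

\begin{thm}\label{thm:proportion}
Let $0\le\alpha<\beta<\infty$. For all sufficiently large $X$,
\[
\#\left\{\pi\in\PP(X):\ \alpha<\frac{|\pi-\pi'|}{\sqrt{\log X}}<\beta\text{ for some }\pi'\in\PP(X)\right\}\gg_{K,\alpha,\beta}\frac{X^2}{\log X}.
\]
\end{thm}

Since $\log|\pi|\sim\log X$ on $\PP(X)$, shrinking the interval gives the following.

\begin{cor}\label{cor}
Conjecture \ref{conj} holds for every imaginary quadratic field.
\end{cor}

If we do not ask for a positive proportion, then the distance can be prescribed up to a bounded error, at all scales simultaneously.

\begin{thm}\label{thm:bounded}
There is a constant $C=C(K)$ with the following property. For all sufficiently large $X$ and every real $r$ with $0\le r\le\sqrt X$, there are at least $X^2/(\log X)^C$ pairs of distinct $\pi,\pi'\in\PP(X)$ such that
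\[
r-C\le|\pi-\pi'|\le r+C.
\]
\end{thm}

The case $r=0$ recovers bounded gaps. For $K=\mathbb Q(i)$, only $O(X^{3/2})$ of these pairs involve a point on a coordinate axis. Hence there are rational primes $a^2+b^2$ and $c^2+d^2$ between $X^2$ and $4X^2$ with
\[
\sqrt{(a-c)^2+(b-d)^2}=r+O(1).
\]

Both theorems are unconditional. Theorem \ref{thm:proportion} uses the bound of Ambrus, Csisz\'arik, Matolcsi, Varga and Zs\'amboki \cite{acmvz} for the density of planar sets avoiding unit distances. Theorem \ref{thm:bounded} uses its finite counterpart, proved in a recent preprint of D\'ucz and Varga \cite{dv}. We make no claim that $\pi'$ is the prime nearest to $\pi$, and our results leave the conjecture of Erd\H{o}s for rational primes open.

\section{Outline}
The proofs have an arithmetic part and a geometric part. In Section \ref{sec:sieve} we consider a tuple of shifts in $\OO$ divided into $M$ blocks of the same large size,
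\[
\HH=\HH_1\cup\dots\cup\HH_M .
\]
Let $Z_v(n)$ be the number of primes in $n+\HH_v$. We construct Maynard--Tao weights under which each $Z_v$ has mean close to a large number $m$, while $Z_v(Z_v-1)$ has mean at most about $4m^2$. The factor $4$ is the loss in the upper bound sieve at level of distribution $1/2$. By Cauchy--Schwarz, each block contains a prime with weighted probability at least about
\[
\frac{m^2}{m+4m^2}.
\]
So for any $\e>0$ there are $n$ for which at least $(1/4-\e)M$ blocks contain primes (Proposition \ref{prop:sieve}). Bounding the number of prime pairs within each block is an idea of Banks, Freiberg and Maynard \cite{bfm}, and the proportion $1/4$ is the one behind Pintz's result \cite{pintz18}. We give a full proof, as we need the statement in $\OO$, uniformly for shifts as large as a power of $X$.

In Section \ref{sec:geometry} we choose where to put the blocks. By \cite{dv}, there are a finite set $V\subset\mathbb C$ and an $\e>0$ such that any $(1/4-\e)|V|$ or more points of $V$ include two at distance $1$. We put one block near each point of a copy of $V$ dilated by $r$. Two of the blocks containing primes are then at distance $r+O(1)$. A random rotation of the copy ensures that the prime factors of the differences of the shifts have a negligible effect on the sieve.

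Section \ref{sec:main} combines the two parts. To get a positive proportion in Theorem \ref{thm:proportion}, we add up the weights of many tuples, as in \cite{gpy4} and \cite{maynard16}, and bound the second moment of their sum.

\begin{rem}
The numerical margin is small. Croft \cite{croft} constructed a planar set of density greater than $0.229$ with no unit distances, so the argument would fail if the factor $4$ were replaced by $4.37$. On the real line every unit-distance graph is bipartite, which is why the method does not apply to rational primes.
\end{rem}

\section{Notation}
We write $f\ll g$ or $f=O(g)$ if $|f|\le Cg$ for a constant $C$, and $f\asymp g$ if $f\ll g\ll f$. All constants may depend on $K$. The notation $o(1)$ refers to $X\to\infty$.

The letters $\fd,\fq$ denote non-zero ideals of $\OO$, and $\fp$ denotes a non-zero prime ideal. The norm, M\"obius, Euler and divisor functions of ideals are $\N,\mu,\varphi,\tau$. Let $h_K$ be the class number, $u$ the number of units, and $A_K$ the area of the unit disc divided by the covolume of $\OO$. By the class number formula, the residue of $\zeta_K$ at $1$ is $\kappa=h_KA_K/u$.

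Let $w\ge2$ be a constant, to be chosen independently of $X$, and let $W$ be the product of the rational primes up to $w$. Thus $\N\fp>w$ whenever $\fp\nmid W$. Put
\[
L=2\log X,\qquad B=\kappa\,\frac{\varphi(W\OO)}{W^2}\,L,\qquad \mathcal A=\left\{n\in\OO:\tfrac43X<|n|\le\tfrac53X\right\}.
\]
We write $\E$ for the average over $n\in\mathcal A$ with $n\equiv1\pmod W$.

A \emph{shift} is an element $h\in W\OO$ with $|h|\le X^{2/3}$. For large $X$, we have $X<|n+h|<2X$ for all $n\in\mathcal A$ and all shifts $h$. For a finite set $H\subset W\OO$, let $\Delta(H)$ be the product of the differences of distinct elements of $H$, and put
\[
\sigma(H)=\frac1w+\sum_{\substack{\fp\mid\Delta(H)\\ \fp\nmid W}}\frac1{\N\fp}.
\]

\section{A Maynard--Tao Sieve with Many Blocks}\label{sec:sieve}
We need the Bombieri--Vinogradov theorem for ray classes. Let $h(\fq)$ be the order of the ray class group modulo $\fq$, and let $P(y;\mathcal C)$ be the number of prime ideals of norm at most $y$ in a ray class $\mathcal C$.

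\begin{thm}[Huxley]\label{thm:huxley}
For any fixed $\theta<1/2$ and $A>0$,
\[
\sum_{\N\fq\le x^{\theta}}\frac{h(\fq)}{\varphi(\fq)}\max_{2\le y\le x}\ \max_{\mathcal C\bmod\fq}\left|P(y;\mathcal C)-\frac{\operatorname{li}(y)}{h(\fq)}\right|\ll_{\theta,A}\frac{x}{(\log x)^A}.
\]
\end{thm}
\begin{proof}
This is the mean value theorem of \cite{huxley}, written for the prime counting function.
\end{proof}

\begin{lem}\label{lem:counting}
Uniformly in $T\ge0$, $a\in\OO$ and $\fq$,
\begin{equation}\label{eq:lattice}
\#\{n\in\OO:|n|\le T,\ n\equiv a\ (\mathrm{mod}\ \fq)\}=\frac{A_KT^2}{\N\fq}+O(T+1).
\end{equation}
Moreover, there is a quantity $P_X=(1+o(1))uX^2/(h_KL)$ such that
\[
E(\fq):=\max_{(a,\fq)=1}\left|\#\{\pi\in\mathcal A\cap\PP:\pi\equiv a\ (\mathrm{mod}\ \fq)\}-\frac{P_X}{\varphi(\fq)}\right|
\]
satisfies, for any fixed $\theta<1$ and $A>0$,
\begin{equation}\label{eq:bv}
\sum_{\N\fq\le X^\theta}E(\fq)\ll_{\theta,A}X^2L^{-A}.
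\end{equation}
\end{lem}
\begin{proof}
Every ideal is a complex multiple of one of $h_K$ fixed lattices. So $\fq$ has a fundamental parallelogram of diameter $O(\sqrt{\N\fq})$, which gives \eqref{eq:lattice} with error $O(T/\sqrt{\N\fq}+1)$.

Let $u(\fq)$ be the number of units congruent to $1$ modulo $\fq$. Then $h(\fq)=h_K\varphi(\fq)u(\fq)/u$, and in particular $h(\fq)/\varphi(\fq)\ge1/6$. For $(a,\fq)=1$, a prime ideal has exactly $u(\fq)$ generators congruent to $a$ if it lies in the ray class of $a\OO$, and none otherwise. Hence \eqref{eq:bv} follows from Theorem \ref{thm:huxley}, with $x=25X^2/9$ and
\[
P_X=\frac{u}{h_K}\left(\operatorname{li}(25X^2/9)-\operatorname{li}(16X^2/9)\right).\qedhere
\]
\end{proof}

For a smooth compactly supported $F:[0,\infty)\to\mathbb R$, let $S(F)$ be the supremum of its support, and define
\[
\lambda_F(n)=\sum_{\fd\mid n}\mu(\fd)F\left(\frac{\log\N\fd}{L}\right).
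\]
If $S(F)<1$, then
\begin{equation}\label{eq:atprime}
\lambda_F(\pi)=F(0)\qquad\text{for all }\pi\in\PP(X).
\end{equation}
We evaluate correlations of these sums by the Fourier method of \cite[Lemma 4.1]{polymath}.

\begin{lem}\label{lem:correlation}
Let $J=J_1\cup\dots\cup J_s$ be a partition of a finite set into non-empty parts. Let $F_j$, for $j\in J$, be fixed smooth compactly supported functions with $S:=\sum_{j\in J}S(F_j)<1/2$. There are constants $C_0,c_1,\dots,c_s$ such that the following holds. For a set $H=\{h_1,\dots,h_s\}$ of $s$ shifts, put
\[
D(n)=\prod_{i=1}^s\prod_{j\in J_i}\lambda_{F_j}(n+h_i).
\]
Let $X$ be sufficiently large in terms of $w$ and the $F_j$.
\begin{enumerate}
\item We have
\[
\E\,D(n)=B^{-s}\left(c_1\cdots c_s+O(e^{C_0\sigma(H)}-1)+o(1)\right).
\]
\item For any shift $h_0\notin H$, we have
\[
\E\,\one_\PP(n+h_0)D(n)=B^{-s-1}\left(c_1\cdots c_s+O(e^{C_0\sigma(H\cup\{h_0\})}-1)+o(1)\right).
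\]
\item If $J_i=\{j,j'\}$ has two elements, then $c_i=\int_0^\infty F_j'(t)F_{j'}'(t)\dd t$.
\end{enumerate}
The constants $C_0,c_i$ and the implied constants are independent of $w$ and of the shifts. The $o(1)$ terms may depend on $w$, but are uniform in the shifts.
\end{lem}

\begin{proof}
We prove (1) and (2) together. Let $\Delta,\sigma$ be the quantities attached to $H$ in case (1), and to $H\cup\{h_0\}$ in case (2).

Expand $D(n)$ as a sum over tuples $(\fd_j)_{j\in J}$ of squarefree ideals. These are coprime to $W$, since $n+h_i\equiv1\pmod W$. Let $\fq$ be their least common multiple. Only $O(X^{2S})$ tuples have a non-zero coefficient, and for these $\N\fq\le X^{2S}$. The coefficients are bounded, and each $\fq$ comes from at most $\tau(\fq)^{|J|}$ tuples.

Call a tuple \emph{solvable} if the conditions $\fd_j\mid n+h_i$, for all $i$ and $j\in J_i$, are consistent. They then determine $n$ modulo $\fq$. In case (2), we also require that the resulting class of $n+h_0$ be coprime to $\fq$. Other tuples contribute nothing, since an element of $\PP(X)$ is coprime to every ideal of norm at most $X$.

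By Lemma \ref{lem:counting}, the number of $n$ counted by a solvable tuple is
\[
\frac{A_KX^2}{W^2\,\N\fq}+O(X)\qquad\text{or}\qquad \frac{P_X}{\varphi(W\OO)\varphi(\fq)}+O\left(E(W\fq)+\frac{X^{5/3}}{\N\fq}+X\right)
\]
in cases (1) and (2) respectively. The last two error terms come from replacing $\mathcal A+h_0$ by $\mathcal A$, using \eqref{eq:lattice}. The terms $O(X)$ sum to $O(X^{1+2S})$, and the terms $X^{5/3}/\N\fq$ sum to $O(X^{5/3}L^{O(1)})$. Since $E(W\fq)\ll X^2/\varphi(\fq)$, Cauchy--Schwarz and \eqref{eq:bv} give
\[
\sum_{\N\fq\le X^{2S}}\tau(\fq)^{|J|}E(W\fq)\ll\Bigg(X^2\sum_{\N\fq\le X}\frac{\tau(\fq)^{2|J|}}{\varphi(\fq)}\Bigg)^{1/2}\Bigg(\sum_{\N\fq\le X^{2S}}E(W\fq)\Bigg)^{1/2}\ll_A\frac{X^2}{L^A}
\]
for any $A$. The average $\E$ is over $(1+o(1))A_KX^2/W^2$ elements, and
\[
\frac{P_X}{\varphi(W\OO)}\cdot\frac{W^2}{A_KX^2}=\frac{1+o(1)}{B}.
\]
It therefore suffices to prove that
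\begin{equation}\label{eq:T}
T:=\sum_{(\fd_j)\text{ solvable}}g(\fq)\prod_{j\in J}\mu(\fd_j)F_j\left(\frac{\log\N\fd_j}{L}\right)=\frac{c_1\cdots c_s+O(e^{C_0\sigma}-1)+o(1)}{B^s},
\end{equation}
where $g(\fq)=1/\N\fq$ in case (1) and $g(\fq)=1/\varphi(\fq)$ in case (2).

Extend $e^tF_j(t)$ to a smooth compactly supported function on $\mathbb R$. By Fourier inversion, there are rapidly decreasing functions $f_j$ with
\begin{equation}\label{eq:fourier}
F_j(t)=\int_{\mathbb R}e^{-(1+\mathrm i\xi)t}f_j(\xi)\dd\xi\qquad(t\ge0).
\end{equation}
For $U\subseteq J$, put $z_U=L^{-1}\sum_{j\in U}(1+\mathrm i\xi_j)$. Solvability is a condition at each prime ideal separately, so
\[
T=\int_{\mathbb R^J}\prod_{\fp\nmid W}T_\fp\ \prod_{j\in J}f_j(\xi_j)\dd\xi_j,\qquad T_\fp=1+g(\fp)\sideset{}{'}\sum_{\emptyset\ne U\subseteq J}(-1)^{|U|}\N\fp^{-z_U}.
\]
Here $\sum'$ runs over those $U$ that can occur as $\{j:\fp\mid\fd_j\}$ in a solvable tuple. The interchange is justified because the sum of the absolute values of the terms in the Euler product is at most
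\begin{equation}\label{eq:trivial}
\prod_\fp\left(1+O(\N\fp^{-1-1/L})\right)\ll L^{O(1)}.
\end{equation}

If $\fp\nmid\Delta$, then the sets $U$ in $\sum'$ are exactly the non-empty subsets of the individual $J_i$. We compare $T_\fp$ with
\[
Q_\fp=\prod_{i=1}^s\prod_{\emptyset\ne U\subseteq J_i}\left(1-\N\fp^{-1-z_U}\right)^{(-1)^{|U|+1}}.
\]
Uniformly in the $\xi_j$, the ratio $T_\fp/Q_\fp$ is $1+O(\N\fp^{-2})$ if $\fp\nmid\Delta$, and $1+O(\N\fp^{-1})$ if $\fp\mid\Delta$. As $\sum_{\N\fp>w}\N\fp^{-2}\ll1/w$, we obtain
\begin{equation}\label{eq:euler}
\prod_{\fp\nmid W}T_\fp=\left(1+O(e^{C_0\sigma}-1)\right)\prod_{i=1}^s\prod_{\emptyset\ne U\subseteq J_i}\zeta_W(1+z_U)^{(-1)^{|U|}},
\end{equation}
where $\zeta_W$ is $\zeta_K$ with the Euler factors at $\fp\mid W$ removed.

Suppose that $|\xi_j|\le\sqrt L$ for all $j$. Since $w$ is fixed, $\zeta_W(1+z_U)=(1+o(1))B/(Lz_U)$. Since $\sum_{\emptyset\ne U\subseteq J_i}(-1)^{|U|}=-1$, the double product in \eqref{eq:euler} equals
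\[
(1+o(1))B^{-s}\prod_{i=1}^sR_i,\qquad R_i=\prod_{\emptyset\ne U\subseteq J_i}\Bigg(\sum_{j\in U}(1+\mathrm i\xi_j)\Bigg)^{(-1)^{|U|+1}}.
\]
Each $R_i$ has polynomial growth, as the inner sums have real part at least $1$. By \eqref{eq:trivial} and the rapid decay of the $f_j$, the region where some $|\xi_j|>\sqrt L$ contributes $O_A(L^{-A})$, both to $T$ and to the corresponding integral of $\prod_iR_i$. This proves \eqref{eq:T}, with
\[
c_i=\int_{\mathbb R^{J_i}}R_i\prod_{j\in J_i}f_j(\xi_j)\dd\xi_j.
\]
Finally, if $J_i=\{j,j'\}$, then $R_i=(1+\mathrm i\xi_j)(1+\mathrm i\xi_{j'})/(2+\mathrm i\xi_j+\mathrm i\xi_{j'})$. Differentiating \eqref{eq:fourier} and integrating $F_j'F_{j'}'$ over $[0,\infty)$ gives (3).
\end{proof}

For a compactly supported real $\Phi\in L^2([0,\infty)^k)$, define
\[
I_0(\Phi)=\int\Phi^2,\qquad I_1(\Phi)=\sum_{i}\int\left(\int\Phi\dd t_i\right)^2,\qquad I_2(\Phi)=\sum_{i\ne j}\int\left(\iint\Phi\dd t_i\dd t_j\right)^2.
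\]
The outer integrals are over the remaining variables, and the last sum is over ordered pairs. The next lemma uses the test function of Maynard \cite{maynard15}.

\begin{lem}\label{lem:function}
Let $m,\delta,\e'>0$. There are $k\ge3$ and a finite sum
\[
\Phi(t_1,\dots,t_k)=\sum_\ell\prod_{i=1}^k\phi_{\ell,i}(t_i),
\]
where the $\phi_{\ell,i}$ are smooth and $\sum_{i}S(\phi_{\ell,i})\le\delta$ for each $\ell$, such that
\[
I_0(\Phi)=1,\qquad|I_1(\Phi)-m|\le\e',\qquad I_2(\Phi)\le m^2+\e'.
\]
\end{lem}
\begin{proof}
Let $\psi(t)=a/(1+bt)$ for $0\le t\le T/b$, and $\psi(t)=0$ otherwise. Then
\[
\int\psi=\frac ab\log(1+T),\qquad\int\psi^2=\frac{a^2}{b}\cdot\frac{T}{1+T},\qquad\int t\,\psi(t)^2\dd t\le\frac{a^2}{b^2}\log(1+T).
\]
Given $T$, choose $a,b>0$ so that $\int\psi^2=1$ and $(\int\psi)^2=m$. The third integral is then at most $m/\log(1+T)$. Fix $T$ so that this is at most $\delta/4$, and put
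\[
\Phi_k(t_1,\dots,t_k)=k^{k/2}\,\one_{t_1+\dots+t_k\le\delta/2}\prod_{i=1}^k\psi(kt_i).
\]
Let $Y_1,Y_2,\dots$ be independent random variables with density $\psi^2$. A change of variables gives
\begin{gather*}
I_0(\Phi_k)=\Pr(Y_1+\dots+Y_k\le k\delta/2),\qquad I_2(\Phi_k)\le m^2,\\
m\Pr(Y_1+\dots+Y_{k-1}\le k\delta/2-T/b)\le I_1(\Phi_k)\le m.
\end{gather*}
The $Y_i$ have mean at most $\delta/4$, so both probabilities tend to $1$ as $k\to\infty$ by the law of large numbers. Fix $k$ sufficiently large.

Divide $[0,\infty)^k$ into cubes of side $\delta/(2k)$. On each cube meeting the support of $\Phi_k$ we have $t_1+\dots+t_k\le\delta$. Products of smooth functions supported inside the sides of a cube span a dense subspace of $L^2$ of that cube. So $\Phi_k$ can be approximated in $L^2$ by sums of the required form. By Cauchy--Schwarz, $I_0,I_1,I_2$ are continuous on $L^2([0,\delta]^k)$. We take a close enough approximation and rescale it so that $I_0=1$.
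\end{proof}

\begin{defn}
Let $V$ be a finite set. A $(V,k)$-tuple is a family $\HH=(h_{v,i})_{v\in V,\,1\le i\le k}$ of distinct elements of $W\OO$. We also write $\HH$ for the set of its entries. We say that $v\in V$ is occupied at $n$ if $n+h_{v,i}\in\PP$ for some $i$. For $\e>0$, let $\mathcal G_\e(\HH)$ be the set of $n\in\mathcal A$ at which at least $(1/4-\e)|V|$ elements of $V$ are occupied.
\end{defn}

\begin{prop}\label{prop:sieve}
Let $|V|=M\ge1$ and $0<\e<1/4$. There are $k\in\mathbb N$ and $\eta,C_1>0$, depending only on $K,M,\e$, such that the following holds for every fixed $w\ge2$ and all sufficiently large $X$. To each $(V,k)$-tuple $\HH$ of shifts one can attach a weight $\nu_\HH:\mathcal A\to[0,\infty)$ with these properties.
\begin{enumerate}
\item If $\sigma(\HH)\le\eta$, then
\[
\E\,\nu_\HH\one_{\mathcal G_\e(\HH)}\ge\frac\e4B^{-Mk}.
\]
\item For any two $(V,k)$-tuples $\HH,\HH'$ of shifts,
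\[
\E\,\nu_\HH\nu_{\HH'}\le C_1B^{-|\HH\cup\HH'|}\,e^{C_1\sigma(\HH\cup\HH')}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:function} with $m=1/\e$, $\delta=\e/(100M)$, and $\e'$ sufficiently small in terms of $\e$. Put $F_{\ell,i}(t)=\int_t^\infty\phi_{\ell,i}$, so that $F_{\ell,i}'=-\phi_{\ell,i}$ and $F_{\ell,i}(0)=\int\phi_{\ell,i}$. Define
\[
\nu_\HH(n)=\prod_{v\in V}\Bigg(\sum_\ell\prod_{i=1}^k\lambda_{F_{\ell,i}}(n+h_{v,i})\Bigg)^2 .
\]
Expanding $\nu_\HH\nu_{\HH'}$ gives a bounded number of products of the kind in Lemma \ref{lem:correlation}, with $s=|\HH\cup\HH'|$ and $S\le4M\delta<1/2$. Only finitely many families of functions and partitions occur, so (2) follows.

Now suppose that $\sigma(\HH)\le\eta\le1$. Expanding $\nu_\HH$ and using parts (1) and (3) of Lemma \ref{lem:correlation}, each block contributes the factor $I_0(\Phi)=1$ to the main term. Thus
\begin{equation}\label{eq:m0}
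B^{Mk}\,\E\,\nu_\HH=1+O(\eta)+o(1).
\end{equation}
Here and below, the implied constants depend on $M$, $\e$ and $\Phi$, but not on $w$ or $\eta$.

Fix $v\in V$, and let $Z(n)=\sum_{i=1}^k\one_\PP(n+h_{v,i})$. When $n+h_{v,i}$ is prime, \eqref{eq:atprime} lets us replace each $\lambda_{F_{\ell,i}}(n+h_{v,i})$ by $\int\phi_{\ell,i}$. We apply Lemma \ref{lem:correlation}(2) with $h_0=h_{v,i}$ and $s=Mk-1$, and sum over $i$. This gives
\begin{equation}\label{eq:m1}
B^{Mk}\,\E\,\nu_\HH Z=I_1(\Phi)+O(\eta)+o(1).
\end{equation}

To count pairs of primes, put $\gamma=1/4-2M\delta$, so that $1/\gamma\le4+\e/2$. By smoothing $\max(0,1-t/\gamma)$, we find a smooth $G$ with
\[
G(0)=1,\qquad S(G)\le\gamma,\qquad\int_0^\infty G'(t)^2\dd t\le4+\e.
\]
For $i\ne j$, let $\nu^{(i,j)}$ be obtained from $\nu_\HH$ by making the above replacement at both $h_{v,i}$ and $h_{v,j}$. It is still a square. Hence, by \eqref{eq:atprime},
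\[
\one_\PP(n+h_{v,i})\one_\PP(n+h_{v,j})\,\nu_\HH(n)\le\one_\PP(n+h_{v,i})\,\lambda_G(n+h_{v,j})^2\,\nu^{(i,j)}(n).
\]
Every product in the expansion of the right hand side has $S\le2\gamma+2M\delta<1/2$, so Lemma \ref{lem:correlation}(2) applies, again with $s=Mk-1$. Summing over $i\ne j$,
\begin{equation}\label{eq:m2}
B^{Mk}\,\E\,\nu_\HH Z(Z-1)\le(4+\e)I_2(\Phi)+O(\eta)+o(1).
\end{equation}

We have
\[
\frac{m^2}{m+(4+\e)m^2}=\frac1{4+2\e}>\frac14-\frac\e8.
\]
Choose first $\e'$ and then $\eta$ sufficiently small. By Cauchy--Schwarz and \eqref{eq:m0}--\eqref{eq:m2}, for large $X$,
\[
\frac{\E\,\nu_\HH\one_{Z>0}}{\E\,\nu_\HH}\ge\frac{(\E\,\nu_\HH Z)^2}{(\E\,\nu_\HH)(\E\,\nu_\HH Z^2)}\ge\frac14-\frac\e2.
\]
This holds for every $v$. So the proportion of $V$ that is occupied has weighted mean at least $1/4-\e/2$. That proportion is at most $1/4-\e+\one_{\mathcal G_\e(\HH)}$. Therefore
\[
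\E\,\nu_\HH\one_{\mathcal G_\e(\HH)}\ge\frac\e2\,\E\,\nu_\HH\ge\frac\e4B^{-Mk}.\qedhere
\]
\end{proof}

\section{A Unit-Distance Construction}\label{sec:geometry}
We use two results from combinatorial geometry. The second builds on work of Matolcsi, Ruzsa, Varga and Zs\'amboki \cite{mrvz}.

\begin{thm}[Ambrus--Csisz\'arik--Matolcsi--Varga--Zs\'amboki]\label{thm:acmvz}
A Lebesgue measurable subset of the plane with no two points at distance $1$ has upper density at most $0.247$.
\end{thm}
\begin{proof}
See \cite[Theorem 1]{acmvz}.
\end{proof}

\begin{thm}[D\'ucz--Varga]\label{thm:dv}
There is a finite set $V\subset\mathbb C$ such that every subset of $V$ with no two points at distance $1$ has fewer than $|V|/4$ elements.
\end{thm}
\begin{proof}
See \cite[Theorem 1]{dv}.
\end{proof}

For an interval of distances, a finite version already follows from Theorem \ref{thm:acmvz}.

\begin{lem}\label{lem:grid}
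Let $0<\alpha<\beta$. There is a finite set $V\subset\mathbb C$ with $|V|\ge2$ such that every subset with more than $0.248|V|$ elements contains two points whose distance lies in $(\alpha,\beta)$.
\end{lem}
\begin{proof}
Identify $\mathbb C$ with $\mathbb R^2$. Put $d=(\alpha+\beta)/2$ and $t=(\beta-\alpha)/4$, and let $V=\{t,2t,\dots,Qt\}^2$ for a large integer $Q$. Suppose that $V'\subseteq V$ has no distance in $(\alpha,\beta)$, and consider the periodic set
\[
V'+[0,t)^2+(Qt+\beta)\mathbb Z^2.
\]
Points in different translates of $V'+[0,t)^2$ are at distance at least $\beta>d$. Two points at distance $d$ in the same translate would give two points of $V'$ whose distance is within $\sqrt2\,t<(\beta-\alpha)/2$ of $d$, which is impossible. So the periodic set avoids the distance $d$. Its density is $|V'|t^2/(Qt+\beta)^2$. After rescaling, Theorem \ref{thm:acmvz} gives
\[
|V'|\le0.247(Q+\beta/t)^2\le0.248Q^2
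\]
for $Q$ sufficiently large.
\end{proof}

It remains to find tuples near a dilate of $V$ for which $\sigma$ is small. We first do this with blocks of bounded diameter.

\begin{lem}\label{lem:rotation}
Let $V\subset\mathbb C$ be a finite set with $|V|=M\ge2$, and let $k\in\mathbb N$ and $\eta>0$. There are constants $w,\rho,r_0$ with the following property. For every $r\ge r_0$, there are $\omega\in\mathbb C$ with $|\omega|=1$ and a $(V,k)$-tuple $\HH$ such that $\sigma(\HH)\le\eta$ and
\begin{equation}\label{eq:close}
|h_{v,i}-r\omega v|\le\rho/2\qquad(v\in V,\ 1\le i\le k).
\end{equation}
\end{lem}
\begin{proof}
Let $w\ge\max(k,2)$, and choose $\omega$ uniformly at random on the unit circle. Let $b_v$ be a point of $W\OO$ nearest to $r\omega v$, with ties broken lexicographically, and put $h_{v,i}=b_v+Wi$ for $i=1,\dots,k$. Then \eqref{eq:close} holds with $\rho=ckW$, where $c$ depends only on $K$. Let
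\[
r_0=\frac{2\rho}{\min_{v\ne v'}|v-v'|}.
\]
The differences within a block are non-zero, and all their prime factors divide $W$.

Consider a difference $h=h_{v,i}-h_{v',j}$ with $v\ne v'$. It lies within $\rho$ of $r\omega(v-v')$, which is uniformly distributed on the circle $\Gamma$ about $0$ of radius $R=r|v-v'|\ge2\rho$. In particular $h\ne0$. We claim that for $\fp\nmid W$,
\begin{equation}\label{eq:probability}
\Pr(\fp\mid h)\ll k\,\N\fp^{-1/2}.
\end{equation}

If $\fp\mid h$, then $h$ is a non-zero point of the lattice $W\fp$, whose points are at least $d=W\sqrt{\N\fp}$ apart. The claim is trivial if $d<4\rho$, so suppose that $d\ge4\rho$. We may also assume that $d\le2R$, since $|h|\le2R$. The points of $W\fp$ within $\rho$ of $\Gamma$ have radial projections onto $\Gamma$ that are at least $d/2$ apart. So there are $O(R/d)$ of them. Each is within $\rho$ of $r\omega(v-v')$ with probability $O(\rho/R)$. The total probability is $O(\rho/d)$, which proves \eqref{eq:probability}.

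Summing over the differences, the expected value of $\sigma(\HH)$ is
\[
\ll\frac1w+M^2k^3\sum_{\N\fp>w}\N\fp^{-3/2}\ll\frac{M^2k^3}{\sqrt w},
\]
uniformly for $r\ge r_0$. We fix $w$ so that this expected value is at most $\eta$, and then some $\omega$ has the required property.
\end{proof}

For Theorem \ref{thm:proportion} we let the blocks spread over discs, and we need to know that there are many suitable tuples.

\begin{lem}\label{lem:many}
Let $V\subset\mathbb C$ be a finite set with $|V|=M\ge2$. Let $k\in\mathbb N$, $\eta>0$ and $0<2\rho<\min_{v\ne v'}|v-v'|$. Put
\[
\mathcal U_v=\{h\in W\OO:|h-Rv|\le\rho R\},\qquad\mathcal U=\bigcup_{v\in V}\mathcal U_v .
\]
If $w$ is a sufficiently large constant, then the following hold for all sufficiently large $R$, with implied constants independent of $R$.
\begin{enumerate}
\item The set $\mathcal F$ of $(V,k)$-tuples with $\sigma(\HH)\le\eta$ and $h_{v,i}\in\mathcal U_v$ for all $v,i$ satisfies $|\mathcal F|\gg R^{2Mk}$.
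\item For any fixed $s\in\mathbb N$ and $A>0$,
\[
\sum_{\substack{H\subseteq\mathcal U\\|H|=s}}e^{A\sigma(H)}\ll R^{2s}.
\]
\end{enumerate}
\end{lem}
\begin{proof}
Distinct points of an ideal $\fd$ are at least $\sqrt{\N\fd}$ apart, so for all $T>0$,
\begin{equation}\label{eq:packing}
\#\{h\in\fd:0<|h|\le T\}\ll T^2/\N\fd .
\end{equation}
For large $R$ we have $|\mathcal U_v|\asymp R^2/W^2$, with constants independent of $w$. Choose the $h_{v,i}\in\mathcal U_v$ independently and uniformly. They are distinct with probability tending to $1$ as $R\to\infty$. Let $\fp\nmid W$. By \eqref{eq:packing} with $\fd=W\fp$, a given difference is a non-zero element of $\fp$ with probability $O(1/\N\fp)$, uniformly in $w$. So the expected value of $\sigma(\HH)$, taken to be $0$ if two entries coincide, is
\[
\ll\frac1w+\sum_{\N\fp>w}\N\fp^{-2}\ll\frac1w.
\]
For large $w$, Markov's inequality shows that at least half of all choices lie in $\mathcal F$. This proves (1).

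Part (2) is clear for $s=1$. For $s\ge2$, put $f(h)=\sum_{\fp\mid h}1/\N\fp$. Then $\sigma(H)\le1+s^2\max f(h-h')$, where the maximum is over distinct $h,h'\in H$. So the sum in (2) is
\[
\ll R^{2s-2}\sum_{0<|h|\ll R}e^{As^2f(h)}.
\]
For all but finitely many $\fp$ we have $e^{As^2/\N\fp}\le1+\N\fp^{-1/2}$, and hence $e^{As^2f(h)}\ll\sum_{\fd\mid h}\N\fd^{-1/2}$. By \eqref{eq:packing}, the sum over $h$ is $\ll R^2\sum_\fd\N\fd^{-3/2}\ll R^2$.
\end{proof}

\section{Proofs of Main Results}\label{sec:main}
We now apply Proposition \ref{prop:sieve} to the tuples of Section \ref{sec:geometry}. In both proofs the parameters are fixed in the following order: first $V$ and $\e$, then $k$ and $\eta$, and then $w$. After that $X\to\infty$, so $B\asymp\log X$.

\begin{proof}[Proof of Theorem \ref{thm:proportion}]
Choose $\alpha<\alpha'<\beta'<\beta$. Let $V$ be given by Lemma \ref{lem:grid} for the interval $(\alpha',\beta')$, and put $M=|V|$. Let $k,\eta,C_1$ be given by Proposition \ref{prop:sieve} with $\e=0.001$. Choose $\rho>0$ with
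\[
2\rho<\min\Big(\alpha'-\alpha,\ \beta-\beta',\ \min_{v\ne v'}|v-v'|\Big).
\]
Put $R=\sqrt{\log X}$, and take $w,\mathcal U,\mathcal F$ from Lemma \ref{lem:many}. For large $X$, all elements of $\mathcal U$ are shifts.

Let $\mathcal G$ be the union of the sets $\mathcal G_\e(\HH)$ over $\HH\in\mathcal F$, and let
\[
\Omega=\sum_{\HH\in\mathcal F}\nu_\HH .
\]
Since $R^2\asymp B$, Proposition \ref{prop:sieve}(1) and Lemma \ref{lem:many}(1) give
\[
\E\,\Omega\one_{\mathcal G}\gg|\mathcal F|B^{-Mk}\gg1.
\]
A given set $H\subseteq\mathcal U$ equals $\HH\cup\HH'$ for only $O(1)$ pairs $\HH,\HH'\in\mathcal F$. So Proposition \ref{prop:sieve}(2) and Lemma \ref{lem:many}(2) give
\[
\E\,\Omega^2\ll\sum_{s=Mk}^{2Mk}B^{-s}\sum_{\substack{H\subseteq\mathcal U\\|H|=s}}e^{C_1\sigma(H)}\ll1.
\]
By Cauchy--Schwarz, $\E\,\one_{\mathcal G}\gg1$, and therefore $|\mathcal G|\gg X^2$.

Let $n\in\mathcal G$. For some $\HH\in\mathcal F$, at least $0.249M$ points of $V$ are occupied at $n$. By Lemma \ref{lem:grid}, two of them, say $v$ and $v'$, satisfy $\alpha'<|v-v'|<\beta'$. Hence there are primes $\pi\in n+\mathcal U_v$ and $\pi'\in n+\mathcal U_{v'}$. Both lie in $\PP(X)$, and
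\[
\alpha R<(\alpha'-2\rho)R<|\pi-\pi'|<(\beta'+2\rho)R<\beta R.
\]
Each $\pi$ arises from at most $|\mathcal U|\ll\log X$ values of $n$. So there are $\gg X^2/\log X$ such primes $\pi$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
Let $V$ be the set in Theorem \ref{thm:dv}, and put $M=|V|$ and $\e=1/(5M)$. A subset of $V$ with no unit distance has at most $(M-1)/4<(1/4-\e)M$ elements. Take $k,\eta$ from Proposition \ref{prop:sieve}, and then $w,\rho,r_0$ from Lemma \ref{lem:rotation}. All of these depend only on $K$.

Suppose first that $r_0\le r\le\sqrt X$, and let $\HH$ be the tuple given by Lemma \ref{lem:rotation}. Its entries are $O(\sqrt X)$, so they are shifts once $X$ is large in terms of $K$. By Cauchy--Schwarz and Proposition \ref{prop:sieve},
\[
\E\,\one_{\mathcal G_\e(\HH)}\ge\frac{(\E\,\nu_\HH\one_{\mathcal G_\e(\HH)})^2}{\E\,\nu_\HH^2}\gg B^{-Mk}.
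\]
Thus $|\mathcal G_\e(\HH)|\gg X^2/(\log X)^{Mk}$, uniformly in $r$.

At each $n\in\mathcal G_\e(\HH)$ there are occupied points $v,v'\in V$ with $|v-v'|=1$. They give distinct primes $\pi=n+h_{v,i}$ and $\pi'=n+h_{v',j}$ in $\PP(X)$, and by \eqref{eq:close},
\[
\big||\pi-\pi'|-r\big|\le\rho.
\]
Each pair arises from at most $Mk$ values of $n$, so there are $\gg X^2/(\log X)^{Mk}$ such pairs.

If $0\le r<r_0$, we use the pairs found for $r_0$. The theorem follows with $C=\max(\rho+r_0,\,Mk+1)$.
\end{proof}

\end{document}
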